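\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\Disc}{\mathrm{Disc}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Tr}{\mathrm{Tr}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dlog}{dlog}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{vojta}{Hypothesis (V)}

\begin{document}
\title{In every degree at least four, almost all number fields are neither monogenic nor binary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We deduce from Vojta's height inequality, a proof of which was recently announced, that for every $n\geq4$, $100\%$ of number fields of degree $n$, ordered by discriminant, are not binary and hence not monogenic. This was conjectured by Alp\"oge, Bhargava, and Shnidman. The same holds among the fields with no local obstruction, and almost always every binary order has index greater than $|\Disc|^{1/4-\eps}$. As part of the proof, we show that the number of $S_n$-fields grows with an exponent greater than $\frac12+\frac3{2n-4}$ for every $n\geq 6$.
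\end{abstract}

\maketitle

\section{Introduction}

Alp\"oge, Bhargava, and Shnidman showed that the Hasse principle for monogenicity fails for a positive proportion of cubic fields \cite{ABS3} and of quartic fields \cite{ABS4}. They conjectured in \cite{ABS4} that, in each degree $n\geq4$, almost no number field is even binary. We prove their conjecture in all degrees, starting from Vojta's height inequality, which we denote by (V) and state in \S\ref{sec:tangent}.

\begin{theorem}\label{main}
Assume {\rm (V)}. Let $n\geq4$ and $0\leq r\leq n$ with $r\equiv n \pmod 2$. Let $\mathcal F$ be any family of degree $n$ fields that contains all $S_n$-fields having $r$ real embeddings and no local obstruction to being monogenic. Then $100\%$ of the fields in $\mathcal F$, ordered by absolute discriminant, are neither binary nor monogenic.
\end{theorem}

\noindent
For the family of all fields of degree $n$, this is the conjecture. For the family of fields with no local obstruction, it says that the Hasse principle for monogenicity almost always fails, in every degree $n\geq 4$ and every signature.

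On 7 December 2026, Alp\"oge announced that he and a colleague have proved Vojta's conjecture; see the accounts in \cite{Ann,Chud}. We have not examined that proof or its formal statement. We therefore carry (V) as an explicit hypothesis, and Theorems \ref{main}--\ref{lower} all depend on it. No other unproved statement is used.

We recall the terminology. An irreducible form $F=\sum a_ix^{n-i}y^i\in\Z[x,y]$ defines a field $K=\Q(z)$, where $F(z,1)=0$, and an order $R_F\subset\OO_K$ of discriminant $\Disc(F)$. If $F$ is primitive, then $\Spec R_F$ is the subscheme $F=0$ of $\PP^1_\Z$; see \cite{Wood}. The orders $R_F$ are called {\it binary}, and they include all orders $\Z[\alpha]$. The field $K$ is {\it binary} if $\OO_K$ is. The {\it index form} $f_K$ sends $\alpha\in\OO_K$ to $1\wedge\alpha\wedge\cdots\wedge\alpha^{n-1}\in\wedge^n\OO_K\simeq\Z$. As in \cite{ABS4}, $K$ has {\it no local obstruction to being monogenic} if, for one choice of sign, $f_K=\pm1$ is soluble over every $\Z_p$. Such a field has no local obstruction to being binary either.

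Our second theorem shows that a typical field is far from being binary.

\begin{theorem}\label{far}
Assume {\rm (V)}. Let $\mathcal F$ be as in Theorem $\ref{main}$, and let $\eps>0$. Then, for $100\%$ of $K\in\mathcal F$:
\begin{enumerate}
\item[$(i)$] every binary order of $K$ has index greater than $|\Disc(K)|^{1/4-\eps}$; and
\item[$(ii)$] the ring $\OO_K[1/N]$ is not binary over $\Z[1/N]$ for any $N\leq|\Disc(K)|^{1/(2n)}$.
\end{enumerate}
\end{theorem}

No asymptotic formula is known for the number of fields of general degree $n$. We obtain Theorems \ref{main} and \ref{far}, with a power saving, by comparing the following two estimates.

\begin{theorem}\label{upper}
Assume {\rm (V)}. Let $n\geq4$ and $1\leq Q,N\leq X$, with $N\in\Z$. The number of degree $n$ fields with $|\Disc|\leq X$ that contain a binary order whose index has prime-to-$N$ part at most $Q$ is
\[
O_{n,\eps}\bigl(X^{\frac12+\frac1{n-1}+\eps}\,Q^{\frac2{n-1}}\bigr).
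\]
\end{theorem}

\begin{theorem}\label{lower}
Assume {\rm (V)}. For each $n\geq6$ there is $\eta_n>0$ with the following property. For each signature, the $S_n$-fields of that signature with $|\Disc|\leq X$ and no local obstruction to being monogenic have
\[
\gg X^{\frac12+\frac3{2n-4}+\eta_n}
\]
distinct discriminants, as $X\to\infty$.
\end{theorem}

Lower bounds for the number of $S_n$-fields were proved with exponent $\frac12+\frac1{n^2}$ by Ellenberg and Venkatesh \cite{EV}, and with exponents $\frac12+\frac1n$ and $\frac12+\frac1{n-1}$ by Bhargava, Shankar, and Wang \cite{BSW1,BSW2}. The fields of \cite{BSW2} are binary, so the exponent in Theorem \ref{upper} is sharp for $Q=1$. Patil \cite{Patil} used forms whose discriminant has a square factor to obtain the exponent $\frac12+\frac1{n-4/3}$ for rings of rank $n$, and a smaller improvement on $\frac12+\frac1{n-1}$ for fields. These results are unconditional. Together with Theorem \ref{upper}, Patil's bound would suffice for Theorem \ref{main} when $\mathcal F$ consists of all fields; we need Theorem \ref{lower} for the local conditions and for the exponents in Theorem \ref{far}. Conditional upper bounds for the related count of elliptic curves by discriminant are due to Chan and Koymans \cite{CK}. We do not prove, for $n\geq 6$, that the fields with no local obstruction form a positive proportion of all fields.

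\subsection*{Geometric formulation}
A generator $z$ of $K$ gives a map $\Spec\OO_K\to\PP^1_\Z$ that is birational onto its image $\Spec R_F$, and $\log[\OO_K:R_F]$ is the total $\delta$-invariant of the singularities of the image. Theorem \ref{far} says that, for almost all $K$, every such image has total $\delta$-invariant greater than $(\frac14-\eps)\log|\Disc(K)|$, and that its singularities cannot be confined to the fibers over a small integer $N$. Theorem \ref{lower} is proved by constructing curves in $\PP^1_\Z$ with a singular point over one very large prime.

\subsection*{Methods}
The difficulty in Theorem \ref{upper} is that a form of small discriminant may have very large coefficients. Over a function field, one would bound the dimension of a family of curves by counting first-order deformations. We show that (V) permits the same argument over $\Z$. To a rational point we attach a lattice of tangent vectors, and we prove that the points whose lattice has at most $M$ short vectors number $O(MX^\eps)$, with no exceptional set (Theorem \ref{count}). We then bound the number of short vectors on the moduli space of $n$ points on a line by applying the product formula to one determinant.

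This part draws on several earlier ideas. Tangent lattices appear in Peyre's work on freeness \cite{Peyre}, and ours are modeled on Pasten's arithmetic derivatives \cite{Pasten}. Ellenberg, Satriano, and Zureick-Brown \cite{ESZB} use an expected deformation dimension to relate counting conjectures to Vojta's conjecture. Counting results were deduced from Vojta's conjecture by McKinnon \cite{McK}, and from uniform Bombieri--Lang by Ben-Porath \cite{BP}. An average over conjugates similar to the one in \S\ref{sec:upper} is used for a single cross-ratio in \cite{Chud}.

For Theorem \ref{lower} we begin, as Patil does, with the forms that are singular at a given point modulo a prime $q$. They make up a lattice of index $q^3$, so the geometry of numbers supplies such forms of size $q^{3/(n+1)}$, which corresponds to the exponent $\frac12+\frac3{2n-4}$. To go further, we observe that these lattices lie on one closed $\SL_2(\R)$-orbit in the space of lattices of rank $n+1$. By a theorem of Einsiedler, Margulis, and Venkatesh \cite{EMV}, this orbit goes polynomially far into the cusp. Since $\SL_2(\R)$ preserves the discriminant, we obtain forms whose discriminants are smaller by a power of $q$. Theorem \ref{count} then shows that few of them define fields of the same discriminant.

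\subsection*{Contents}
In \S\ref{sec:tangent} we prove the counting theorem. In \S\ref{sec:forms} we give its first applications and study index forms locally. We prove Theorem \ref{upper} in \S\ref{sec:upper} and Theorem \ref{lower} in \S\ref{sec:lower}, and we deduce Theorems \ref{main} and \ref{far} in \S\ref{sec:proof}. The equidistribution result needed in \S\ref{sec:lower}, which does not use (V), is proved in \S\ref{aux}. Implied constants may depend on $n$ and $\eps$ throughout.

\section{Preliminaries on tangent lattices}\label{sec:tangent}

The following is \cite[Conj.~2.3]{Vojta} over $\Q$.

\begin{vojta}
Let $Y$ be a smooth projective variety over $\Q$, let $B$ be a normal crossings divisor, and let $A$ be an ample divisor. Fix $\eps>0$ and $k\geq1$. Then all $P\in Y(\overline\Q)$ of degree at most $k$ outside a proper closed subset satisfy
\[
h_{K_Y+B}(P)\leq N^{(1)}(B,P)+d(P)+\eps h_A(P)+O(1).
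\]
\end{vojta}

\noindent
Here $d(P)$ is the logarithmic root discriminant of $\Q(P)$, and $N^{(1)}$ is the truncated counting function. For rational $P$, the latter is $\sum\log p+O(1)$, summed over the primes at which $P$ meets $B$. We use (V) only for rational points and for $(\PP^1,\{0,1,\infty\})$.

Call a prime $p$ {\it small} if $p\leq n!$, and {\it large} otherwise. Valuations above $p$ are normalized by $v(p)=1$. For large $p$, put $e=(n!)!$ and $\varpi=p^{1/e}$, and let $\breve\Z_p$ be the completed maximal unramified extension of $\Z_p$. The ring $\breve\Z_p[\varpi]/(p)=\overline\F_p[\varpi]/(\varpi^e)$ has the derivation $\partial=e^{-1}\varpi\,d/d\varpi$. For $y=\varpi^ku$ with $u$ a unit, set
\[
\delta_p(y)=k/e+\partial u/u\ \in\ \breve\Z_p[\varpi]/(p).
\]
Then $\delta_p(yy')=\delta_p(y)+\delta_p(y')$. After fixing embeddings $\overline\Q\to\overline\Q_p$, we may apply $\delta_p$ to any nonzero algebraic number of degree at most $n!$.

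Let $U\subset\A^m$ be a closed subvariety over $\Q$, and write $H(P)$ for the exponential height of $P\in U(\Q)$. An {\it algebraic unit} on $U$ is an invertible function on a finite \'etale cover of $U$ of degree at most $n!$. A {\it framing} of $U$ is a finite set of algebraic units such that the logarithmic differentials of their branches span every cotangent space. At a point $P$, we let $y$ run over all branches of all units of the framing.

For $P\in U(\Q)$ and an integer $N\geq1$, let $\Lambda_P^N$ be the set of rational tangent vectors $\xi\in T_PU$ such that:
\begin{enumerate}
\item[(a)] if $p$ is small or $p\mid N$, then every $\dlog y(\xi)$ is integral at $p$;
\item[(b)] for every other $p$, there is $c_p\in\Z_p$ such that $p\dlog y(\xi)$ is integral and congruent to $c_p\,\delta_p(y(P))$ modulo $p$, for all $y$.
\end{enumerate}
This is a lattice, since all the $\delta_p(y(P))$ vanish for almost all $p$. We give it the norm $\|\xi\|=\max_y|\dlog y(\xi)|$, and call $\xi$ {\it short} if $\|\xi\|\leq1$. In terms of the successive minima $\lambda_i$, the number of short vectors is
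\begin{equation}\label{minima}
\asymp\ \prod_{\lambda_i\leq1}\lambda_i^{-1}.
\end{equation}

\begin{lemma}\label{pole}
Let $\xi_1,\dots,\xi_j\in\Lambda_P^N$, and let $y_1,\dots,y_j$ be Laurent monomials in the branches $y$. Let $v$ be a valuation above $p$, and put $s=-v(\det(\dlog y_k(\xi_l)))$. Then $s\leq1$. If $p$ is small or $p\mid N$, then $s\leq0$. If the $y_k(P)$ are units in a field of ramification index $e'$ at $v$, then $s\leq1-1/e'$.
\end{lemma}

\begin{proof}
The set of branches is Galois stable, so we may assume that $v$ comes from our fixed embedding. In case (a) the matrix is integral. In case (b) it is the sum of an integral matrix and a matrix $(p^{-1}c_l\,\delta_p(y_k(P)))$ of rank at most one. Under the last hypothesis, each $\delta_p(y_k(P))$ is divisible by $p^{1/e'}$.
\end{proof}

A sequence of points is {\it generic} if each proper closed subset contains only finitely many of its terms.

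\begin{proposition}\label{covolume}
Assume {\rm (V)}. Let $W$ be an irreducible framed variety. As $P$ runs through a generic sequence in $W(\Q)$, the product of the successive minima of $\Lambda_P^1$ is $O(H(P)^\eps)$.
\end{proposition}

\begin{proof}
The variety $W$ is geometrically irreducible, as its rational points are dense. Write a dense open subset of $W$ as $Y\setminus B$, with $(Y,B)$ as in (V); we may assume that $P$ lies in it. Then $h_A(P)\ll1+\log H(P)$. Choose $N_1$, divisible by all small primes, such that $(Y,B)$ extends to a smooth projective scheme with a relative normal crossings divisor over $\Z[1/N_1]$, and the framing extends to units on finite \'etale covers of the complement. Let $\mathcal T=T_Y(-\log B)$. Choosing metrics at the places dividing $N_1\infty$ makes $\mathcal T_P$ a normed lattice of covolume $\asymp\exp(h_{K_Y+B}(P))$.

Let $p\nmid N_1$. Choose coordinates $t_1,t_2,\dots$ over $\breve\Z_p$, centered at the reduction of $P$, in which $B$ is $t_1\cdots t_s=0$. By Abhyankar's lemma \cite[XIII, \S5]{SGA}, each branch has the form
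\begin{equation}\label{abh}
y=t_1^{k_1/e}\cdots t_s^{k_s/e}\,g,\qquad g\in\breve\Z_p[[t_1^{1/e},\dots,t_s^{1/e},t_{s+1},\dots]]^\times.
\end{equation}
Hence $\dlog y$ is integral at $p$ on $\mathcal T_P$. The same description in characteristic zero shows that the elementary symmetric functions in the branches of $\dlog y$ are regular sections of symmetric powers of $\mathcal T^\vee$. So $\dlog y$ is bounded with respect to our metrics at the places dividing $N_1\infty$.

Suppose that $P$ meets $B$ at $p\nmid N_1$, and put $v_i=v(t_i(P))$. The vectors $t_i\,\partial/\partial t_i$, for $i\leq s$, are independent of the coordinates modulo $p$. Thus
\[
w_p=\sum_{i\leq s}v_i\,t_i\frac{\partial}{\partial t_i}
\]
is Frobenius invariant modulo $p$ and defines an element of $\mathcal T_P/p\mathcal T_P$. We claim that
\[
\dlog y(w_p)\equiv\delta_p(y(P))\pmod p.
\]
This is clear for the factors $t_i^{k_i/e}$ in \eqref{abh}. A monomial of $g$ either vanishes modulo $p$ at $P$, or takes a value in $\breve\Z_p^\times\varpi^k$ with $k<e$. In the second case both $w_p$ and $\partial$ multiply it by $k/e$. The claim follows.

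If $w_p=0$, then $v_1\geq p$. The sum of $p\log p$ over these primes is $O(1+h_A(P))$, so the sum of $\log p$ over them is at most $\eps h_A(P)+O(1)$. For each other $p\nmid N_1$ at which $P$ meets $B$, lift $w_p$ to $\mathcal T_P$ and adjoin $w_p/p$. The resulting lattice has covolume
\[
\ll\exp\bigl(h_{K_Y+B}(P)-N^{(1)}(B,P)+\eps h_A(P)\bigr)\ll\exp(2\eps h_A(P))
\]
by (V). A fixed multiple of it lies in $\Lambda_P^1$, and its norm is $\gg\|\cdot\|$. Minkowski's second theorem completes the proof.
\end{proof}

\begin{theorem}\label{count}
Assume {\rm (V)}. Fix a framed variety $U$ and $C>0$. Let $X\geq2$, $M\geq1$, and $N\leq X^C$. The number of $P\in U(\Q)$ with $H(P)\leq X^C$ for which $\Lambda_P^N$ has at most $M$ short vectors is $O_{U,C,\eps}(MX^\eps)$.
\end{theorem}

\begin{proof}
Suppose not. Then there are $\eps>0$ and a sequence of triples $(X,M,N)$, with $X\to\infty$, for which the set $\mathcal P$ in question has at least $MX^{4\eps}$ elements. Note that $M\leq\#\mathcal P\leq X^{O(1)}$. Let $x=(x_1,\dots,x_m)$ be the coordinates on $U$, and put $\gamma=\eps/m$. By covering a ball with smaller balls, each $\Lambda_P^N$ has $O(MX^\eps)$ vectors of norm at most $X^\gamma$.

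We first find many points that are $\ell$-adically close to one hyperplane. Write each $\dlog y$ as a combination of the $dx_i$ with regular coefficients. At a point of $\mathcal P$, these coefficients and the $x_i$ are integral away from $O(\log X)$ primes. After discarding at most half of $\mathcal P$, we may assume that they are all integral at one prime $\ell\leq(\log X)^2$. A primitive vector $\xi\in\Lambda_P^N$ then has $dx(\xi)\notin\ell\Z_\ell^m$, since otherwise $\xi/\ell\in\Lambda_P^N$.

Choose $b$ with $MX^{2\eps}\leq\ell^b<\ell MX^{2\eps}$, and choose $c\in\Z^m$ uniformly at random with $1\leq c_i\leq\ell^b(\#\mathcal P)^3$. If $\xi$ is primitive, the probability that $c\cdot dx$ takes a value in $\ell^b\Z_\ell$ on one of $\xi,2\xi,\dots,t\xi$ is at most $t\ell^{-b}$. Hence each $P$ satisfies, with probability $1-O(X^{-\eps})$, the condition
\begin{equation}\label{long}
0\neq\xi\in\Lambda_P^N\ \text{ and }\ c\cdot dx(\xi)\in\ell^b\Z_\ell\quad\Longrightarrow\quad\|\xi\|>X^\gamma.
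\end{equation}
Also $c\cdot x$ is injective on $\mathcal P$ with probability $1-o(1)$. By the pigeonhole principle, we can choose $c$, an integer $1\leq a\leq\ell^b$, and at least $X^\eps$ points satisfying \eqref{long} at which $g=c\cdot x-a$ takes distinct nonzero values in $\ell^b\Z_\ell$. Let $N'$ be the product of the primes dividing $\ell N$. The $m+2$ integers $c_i,a,N'$ are at most $X^{C'}$ for a constant $C'$.

Fix a large integer $k$. For each $X$, select $P_1,\dots,P_k$ among these points so that the sequence of tuples $(g(P_1),\dots,g(P_k))$ is generic in $\A^k_\Q$. This is possible because there are countably many hypersurfaces to avoid, while the number of available values tends to infinity. Consider the points
\[
\mathbf P=(c,a,N',P_1,\dots,P_k)
\]
of the affine open subset of $\mathbb G_m^{m+2}\times U^k$ on which all the $g(P_i)$ are nonzero. Let $W$ be a minimal closed subset containing infinitely many terms of this sequence. Then $W$ is irreducible, those terms are generic in it, and $\dim W\geq k$. Frame $W$ by the $m+2$ coordinates of the torus, the functions $g(P_i)$, and the framings of the $k$ copies of $U$. By Proposition \ref{covolume}, the successive minima of $\Lambda=\Lambda^1_{\mathbf P}$ have product $O(X)$.

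Let $\Lambda_0\subset\Lambda$ be the kernel of the projection to the tangent space of the torus. It has rank at least $k-m-2$. Let $\xi=(\xi_1,\dots,\xi_k)\in\Lambda_0$. At a large prime $p\mid N'$ we have $\delta_p(N')=1$ and $\dlog N'(\xi)=0$, so $c_p\equiv0\pmod p$ in (b). Thus (a) holds at all primes dividing $N'$. It follows that $\xi_i\in\Lambda_{P_i}^N$ and that $c\cdot dx(\xi_i)\in g(P_i)\Z_\ell\subset\ell^b\Z_\ell$. By \eqref{long}, every nonzero vector of $\Lambda_0$ has norm greater than $X^\gamma$.

The logarithmic differential of each torus coordinate takes rational values on $\Lambda$, with denominator dividing that coordinate. So every nonzero vector of $\Lambda/\Lambda_0$ has quotient norm at least $X^{-C'}$. By Minkowski's second theorem, the successive minima of $\Lambda$ have product
\[
\gg X^{\gamma(k-m-2)-C'(m+2)}.
\]
Since $\gamma$ and $C'$ do not depend on $k$, this is a contradiction for large $k$.
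\end{proof}

\section{Preliminaries on binary forms and index forms}\label{sec:forms}

We assume (V) until the end of \S\ref{sec:proof}. In this section, $U$ is the variety of monic separable polynomials of degree $n$ with nonzero constant term, framed by their roots. A primitive irreducible form $F$ gives the point $F(x,1)/a_0$ of $U$, and we write $\Lambda_F^N$ for its lattice. We identify the tangent space with $K=\Q(z)$ by $\xi=dz$. Then $\xi$ is short if and only if $|\xi_i|\leq|z_i|$ for all conjugates. Let $\mathfrak a$ be the denominator ideal of $z$, and put $D=|\Disc(K)|$.

\begin{lemma}\label{integral}
We have $\Lambda_F^D\subset\mathfrak a^{-2}$.
\end{lemma}

\begin{proof}
By Lemma \ref{pole}, $\xi/z$ can have a pole only at an unramified place where $v(z)\neq0$, and that pole is at most simple. So $v(\xi)\geq v(z)-|v(z)|$ at every finite place.
\end{proof}

\begin{corollary}\label{mult}
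There are $O(D^\eps)$ fields of degree $n$ and absolute discriminant $D$.
\end{corollary}

\begin{proof}
Let $T$ be a large constant times $D$. Since $\OO_K$ has a basis with conjugates $O(D^{1/2})$, it has $\asymp T^nD^{-1/2}$ elements whose conjugates are bounded by $T$, and most of them generate $K$. By Lemma \ref{integral}, the lattice $\Lambda_F^D$ of each such generator has $O(T^nD^{-1/2})$ short vectors. By Theorem \ref{count}, the generators from all the fields together have $O(T^nD^{-1/2+\eps})$ minimal polynomials.
\end{proof}

Define
\[
b(K)=\prod_pp^{\min(1,\,v_p(D)/2)}\leq D^{1/2}.
\]

\begin{proposition}\label{forms}
Fix $C>0$, and let $X\geq2$ and $A,Y\geq1$. The number of primitive irreducible forms $F$ with coefficients bounded by $X^C$, with $|a_0a_n|\leq A$, and with $b(K)\leq Y$ is $O_C(AYX^\eps)$.
\end{proposition}

\begin{proof}
Take independent vectors of $\Lambda_F^1$ realizing the successive minima that are at most $1$. Choose a set $S$ of roots for which the $\dlog z_i$, $i\in S$, have nonzero determinant on these vectors. We claim that the pole order of this determinant above $p$ is at most
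\[
\min(1,v_p(D)/2)+\sum_{i=1}^n|v(z_i)|=\min(1,v_p(D)/2)+v_p(a_0a_n).
\]
By Lemma \ref{pole}, we may assume that $p$ is large and $v_p(D)\leq1$. The splitting field then has ramification index $e'=1+v_p(D)$, so $v_p(D)/2=1-1/e'$. If all roots are units, the last assertion of Lemma \ref{pole} applies. Otherwise $\sum|v(z_i)|\geq1/e'$, and the first assertion applies.

By the product formula and \eqref{minima}, there are $O(|a_0a_n|\,b(K))$ short vectors. Now apply Theorem \ref{count}.
\end{proof}

\begin{lemma}\label{local}
There is $p_0=p_0(n)$ such that $f_K$ represents every element of $\Z_p^\times$ in each of the following cases, for $n\geq4$:
\begin{enumerate}
\item[$(i)$] $K\otimes\Q_p$ is the product of a ramified quadratic field and an unramified field;
\item[$(ii)$] $p>p_0$, and all ramification indices above $p$ are at most $2$;
\item[$(iii)$] $p>p_0$, $n\geq6$, and $v_p(D)\leq2$.
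\end{enumerate}
\end{lemma}

\begin{proof}
In case $(i)$, write $\OO_K\otimes\Z_p=\Z_p[\pi]\times\Z_p[\theta]$, where $\pi$ is a uniformizer, and let $g$ be the minimal polynomial of the unit $\theta$. Up to a constant unit, $f_K(t\pi,\theta)=t\,\mathrm{Nm}(g(t\pi))$. This polynomial in $t$ is congruent to $g(0)^2t$ modulo $p$, so it takes every value by Hensel's lemma.

In the other cases, write $\OO_K\otimes\overline\F_p=\prod_i\overline\F_p[t]/(t^{e_i})$. Up to a nonzero constant, the value of $f_K$ at $(\alpha_i+\beta_it+\cdots)_i$ is
\[
\prod_i\beta_i^{e_i(e_i-1)/2}\prod_{i<j}(\alpha_i-\alpha_j)^{e_ie_j}.
\]
Either some $e_i$ is $2$, or two of them are $1$. So $f_K$ has a simple linear factor modulo $p$. By Eisenstein's criterion applied to its homogenization, the hypersurface $f_K=u$ is geometrically irreducible for $u\in\F_p^\times$. It is smooth by Euler's identity. We conclude by the Lang--Weil estimate and Hensel's lemma.
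\end{proof}

\section{Proof of Theorem \ref{upper}}\label{sec:upper}

Let $R_F\subset\OO_K$ be an order as in the theorem. Dividing $F$ by its content enlarges the order, so we may assume that $F$ is primitive. Write $|\Disc(F)|=DI^2$, where $I$ is the index. Let $z_1,\dots,z_n$ be the roots, and let $L$ be the splitting field.

The roots define a rational point $P$ of $M_{0,n}/S_n$. Partition this variety into finitely many affine locally closed pieces, over each of which the reduced preimage in $M_{0,n}$ is finite \'etale. Frame each piece by the cross-ratios. If $\lambda$ is a cross-ratio of the roots, then $\lambda$ and $1-\lambda$ are units, and $L$ is unramified, away from $DI$. The product of the primes dividing $DI$ is at most $X^3$. So (V) for $\PP^1$ gives $h(\lambda)\ll\log 2X$, and hence $H(P)\leq(2X)^{O(1)}$.

The point $P$ need not determine $K$. To account for this, let $N_1$ be the product of the large primes $p\mid D$, $p\nmid N$, at which all cross-ratios are units. Then $P$, $N$, and $N_1$ determine a nonzero integer of size $(2X)^{O(1)}$ that is divisible by $D$. By the divisor bound and Corollary \ref{mult}, they determine $K$ up to $O(X^\eps)$ possibilities. Put
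\[
M=X^{1/2}(XQ^2)^{1/(n-1)}.
\]
It suffices to show that $\Lambda_P^{NN_1}$ has $O(M/N_1)$ short vectors, for we may then apply Theorem \ref{count} and sum over $N_1\leq X$.

For $4\leq J\leq n$, set
\[
\alpha_J=\frac12+\max\Bigl(0,\frac{2J-n}{n(J-1)}\Bigr),\qquad\beta_J=\frac{2J}{n(J-1)},\qquad m_p=\alpha_Jv_p(D)+\beta_Jv_p(I).
\]
We record two facts about these numbers. First,
\begin{equation}\label{mono}
X^{\alpha_J}Q^{\beta_J}\leq M.
\end{equation}
If $\alpha_J=\frac12$, this holds because $\beta_J\leq3/(n-1)$ and $Q\leq X$. Otherwise
\[
X^{\alpha_J}Q^{\beta_J}=X^{1/2}(XQ)^{2/n}\bigl(Q^2/X^{n-2}\bigr)^{1/(n(J-1))},
\]
which is nondecreasing in $J$ and equals $M$ at $J=n$.

Second, $m_p\geq1$ for $p\mid N_1$. This is clear if $v_p(D)\geq2$. Otherwise inertia acts by a transposition, say of $z_1$ and $z_2$. If $n\geq5$, the cross-ratios of $z_1$ and of $z_2$ with $z_3,z_4,z_5$ are then congruent. Their quotient is a cross-ratio $\lambda$ for which $1-\lambda$ is not a unit, contrary to $p\mid N_1$. So $n=J=4$. If $p\nmid I$, then $z_1,z_2$ are the only congruent roots, and again some cross-ratio is not a unit. Thus $m_p\geq\frac56+\frac23$.

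In particular $N_1\leq M$, so we may assume that there is a nonzero short vector. Let $\xi_1,\dots,\xi_j$ realize the successive minima that are at most $1$, and put $J=j+3$. The cross-ratios of $z_4,\dots,z_n$ with $z_1,z_2,z_3$ are coordinates on $M_{0,n}$. Hence the $\xi_l$ remain independent under the projection to $M_{0,J}$ given by some set $S$ of $J$ roots. Relabel so that $S=\{z_1,\dots,z_J\}$, and put
\[
u_{ab}=\frac1{z_a-z_J}-\frac1{z_b-z_J}\qquad(1\leq a<b<J).
\]
The quotient of any two of these is, up to sign, a product of at most two cross-ratios. For a spanning tree on $\{1,\dots,J-1\}$ with edges $E_0,\dots,E_j$, define
\[
\omega=\det\bigl(\dlog(u_{E_k}/u_{E_0})(\xi_l)\bigr)_{1\leq k,l\leq j}\cdot\Pi,\qquad\Pi=\prod_{k=0}^ju_{E_k}\prod_{a<b}u_{ab}^{-2/(J-1)}.
\]
Then $\omega^{J-1}\in L^\times$. Up to sign, $\omega$ does not depend on the tree. Indeed, $\prod u_{E_k}\cdot\bigwedge\dlog(u_{E_k}/u_{E_0})$ is the contraction of $\bigwedge du_{E_k}$ with the Euler vector field, and two trees give linear coordinates that differ by an element of $\mathrm{GL}_{j+1}(\Z)$. We may therefore choose the tree separately at each place.

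Each edge belongs to a proportion $2/(J-1)$ of all spanning trees, so the geometric mean of $|\Pi|$ over the trees is $1$. At each archimedean place we thus have
\begin{equation}\label{arch}
|\omega|\ll\|\xi_1\|\cdots\|\xi_j\|.
\end{equation}

At a finite place $v$ above $p$, choose the tree greedily, taking edges in decreasing order of $v(u_{ab})$. For $t\in\R$, the relation $v(u_{ab})\geq t$ partitions the vertices into classes $C$, and the tree has $|C|-1$ edges within each class. Hence
\begin{equation}\label{gain}
v(\Pi)=\int_\R\sum_C(|C|-1)\Bigl(1-\frac{|C|}{J-1}\Bigr)dt\ \geq\ \frac{J-3}{J-1}\bigl(\max v(u_{ab})-\min v(u_{ab})\bigr),
\end{equation}
because some class has $2\leq|C|\leq J-2$ when $t$ lies between the minimum and the maximum. By Lemma \ref{pole}, it follows that $-v(\omega)\leq1$, and that $-v(\omega)\leq0$ if $p$ is small or divides $NN_1$.

Let $s_p$ be the average of $-v(\omega)$ over the places of $L$ above $p$. We claim that $s_p\leq m_p$. By what we have just shown, we may assume that $p$ is large and $v_p(D)\leq1$. Let $d_{ab}\geq0$ be the valuation of the chordal distance between $z_a$ and $z_b$. Since $F$ is primitive,
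\[
\sum_{1\leq a<b\leq n}d_{ab}=\tfrac12v_p(D)+v_p(I).
\]
Let $e'\in\{1,2\}$ be the ramification index of $\Q(S)$ at $v$. Then
\begin{equation}\label{finite}
-v(\omega)\leq1-\frac1{e'}+\frac2{J-1}\sum_{1\leq a<b\leq J}d_{ab}.
\end{equation}
If all the $v(u_{ab})$ are equal, this follows from the last assertion of Lemma \ref{pole}. If not, two of them differ by at least $1/e'$, and \eqref{gain} gives $-v(\omega)\leq1-\frac{J-3}{e'(J-1)}$. In this case two roots in $S$ are congruent, so the sum in \eqref{finite} is at least $1/e'$, and \eqref{finite} holds again.

Averaging over $v$ is the same as fixing $v$ and replacing $S$ by a random Galois translate. Each root lies in the translate with probability $J/n$, so each pair lies in it with probability at most $J/n$. If $p\nmid D$, then \eqref{finite} gives $s_p\leq\beta_Jv_p(I)$. If $v_p(D)=1$, then inertia interchanges one pair of roots, and this pair has $d_{ab}\geq\frac12$. Let $\mu$ be the probability that the translate contains both of them, so that $\mu\geq2J/n-1$. We have $e'=2$ with probability $2J/n-\mu$. Therefore
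\[
s_p\leq\frac12\Bigl(\frac{2J}n-\mu\Bigr)+\frac\mu{J-1}+\beta_Jv_p(I)\leq\frac12+\frac{2J-n}{n(J-1)}+\beta_Jv_p(I)\leq m_p,
\]
as claimed.

The product formula, \eqref{arch}, and \eqref{mono} now give
\[
\prod_l\|\xi_l\|^{-1}\ll\prod_{p\,\nmid\,NN_1}p^{m_p}\leq X^{\alpha_J}Q^{\beta_J}/N_1\leq M/N_1.
\]
By \eqref{minima}, this completes the proof.\qed

\section{Construction of $S_n$-fields with no local obstruction}\label{sec:lower}

We now prove Theorem \ref{lower}. Let $n\geq6$, put $d=n+1$, and let $V$ be the space of binary forms of degree $n$. For a prime $q$ and $\rho\in\PP^1(\F_q)$, let $L(q,\rho)\subset V(\Z)$ consist of the forms that vanish modulo $q^2$ at all lifts of $\rho$. For $\rho=(0:1)$, this means that $q^2\mid a_n$ and $q\mid a_{n-1}$. If $F\in L(q,\rho)$ is primitive and irreducible, then $\Spec R_F$ is singular at $(q,\rho)$, so $q$ divides the index of $R_F$. Let $L'(p,\rho')$ consist of the forms that vanish to order at least $3$ at $\rho'$ modulo $p$. These lattices have index $q^3$ and $p^3$, respectively.

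Enlarge $p_0$ so that $p_0>2^d$ and $\sum_{p>p_0}(p+1)p^{-3}<\frac14$. Choose a modulus $N_0$ and a class $F_0\in V(\Z/N_0)$ as follows. For each $p\leq p_0$, we require that $F_0\equiv(x^2-py^2)G\pmod{p^2}$, with $G$ irreducible modulo $p$. At three further primes, we require that $F_0$ be separable with factorization types $(n)$, $(n-1,1)$, and $(2,1,\dots,1)$. Every $F\equiv F_0\pmod{N_0}$ then defines an $S_n$-field, to which Lemma \ref{local} applies at all $p\mid N_0$. Fix a smooth function $\psi\geq0$ on $V(\R)$, not identically zero, with compact support in the set of forms of nonzero discriminant and the desired signature.

Since $n\geq6$, we can choose $\tau>0$ with
\[
\frac1{n-3}+n\tau<\frac3d.
\]
Choose $\eta>0$ small in terms of $n$ and $\tau$, and then $\kappa>0$ small in terms of $n$ and $\eta$. For large $Q$, put
\[
H=Q^{3/d-\eta},\qquad X=H^{2n-2}/Q^2,\qquad Z=H^d/Q=X^{1/2}H^2.
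\]

Let $q\in[Q,2Q]$ be prime. Call $\rho$ {\it exceptional} if it is a root modulo $q$ of a nonzero integral form of degree $n-4$ with coefficients bounded by $q^{1/(n-3)-\tau}$. There are $O(q^{1-\tau})$ exceptional $\rho$. The forms of degree $n-4$ that vanish at $\rho$ modulo $q$ make up a lattice of rank $n-3$ and index $q$. If $\rho$ is not exceptional, Minkowski's second theorem shows that its largest successive minimum is
\begin{equation}\label{balanced}
\ll q^{1/(n-3)+(n-4)\tau}\ll HQ^{-\tau}.
\end{equation}

\begin{proposition}\label{family}
There are $\gg Z/\log Q$ pairwise $\SL_2(\Z)$-inequivalent primitive forms $F$ such that:
\begin{enumerate}
\item[$(i)$] $F\in L(q,\rho)$ for a prime $q\in[Q,2Q]$ and a nonexceptional $\rho$;
\item[$(ii)$] $F$ is equivalent to $F_0$ modulo $N_0$, and has no triple root modulo any $p\leq Q^{3\eta}$;
\item[$(iii)$] $F(x,y)=H\,\Phi(t^{-1/2}(x-uy),t^{1/2}y)$ for some $\Phi\in\mathrm{SO}(2)\cdot\mathrm{supp}\,\psi$, $|u|\leq\frac12$, and $t\geq\frac{\sqrt3}2$.
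\end{enumerate}
\end{proposition}

\begin{proof}
We use Proposition \ref{equi} and the cutoffs $\chi_\sigma$ defined in \S\ref{aux}. Fix $q$, and put $\sigma=Hq^{-3/d}\asymp Q^{-\eta}$. That proposition gives
\begin{equation}\label{integral1}
\int_{\SL_2(\R)/\Gamma(N_0)}\sum_\rho\chi_\sigma(hL(q,\rho))\sum_{\substack{F\in L(q,\rho)\\F\equiv F_0}}\psi(hF/H)\,dh\ \sim\ c\,q\,\sigma^d.
\end{equation}

Let $p\nmid N_0$ with $p\leq Q^{3\eta}$, and put $\sigma'=\sigma p^{-3/d}$. Wherever $\chi_\sigma(hL(q,\rho))\neq0$, the cutoff $\chi_{\sigma'}$ equals $1$ on $h(L(q,\rho)\cap L'(p,\rho'))$. By Proposition \ref{equi} again, the forms with a triple root modulo $p$ account for a proportion at most $(1+o(1))(p+1)p^{-3}$ of \eqref{integral1}. Removing them for all such $p$ leaves at least half of the integral.

The forms that still contribute are primitive. Indeed, $q\nmid F$ because $0<|\Disc(F)|\ll H^{2n-2}$. Any other prime dividing $F$ would exceed $Q^{3\eta}$, and dividing $F$ by it would give a lattice vector of normalized length $O(\sigma^4)$, where $\chi_\sigma$ vanishes.

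Cover $\SL_2(\R)/\Gamma(N_0)$ by finitely many translates of the standard fundamental domain for $\SL_2(\Z)$. Translating $h$ back to that domain replaces $(F,\rho)$ by an equivalent pair satisfying $(iii)$. On the support of $\chi_\sigma$, the inner sum in \eqref{integral1} is $O(\sigma^{-2d})$. So the pairs for which the new $\rho$ is exceptional contribute $O(q^{1-\tau}\sigma^{-2d})$, which is negligible if $3d\eta<\tau$.

Since $\SL_2(\R)$ acts properly on the forms of nonzero discriminant, unfolding shows that each class of pairs $(F,\rho)$ contributes $O(1)$ to \eqref{integral1}. We thus obtain $\gg q\sigma^d\asymp H^d/Q^2$ classes for each $q$. A given $F$ arises from $O(1)$ pairs $(q,\rho)$, and summing over $q$ completes the proof.
\end{proof}

For these forms, $|\Disc(F)|\asymp H^{2n-2}$. Writing the index of $R_F$ as $qm$, we have $D\asymp X/m^2$. In $(iii)$ we have $1\leq|a_0|\ll Ht^{-n/2}$, so $t\ll H$. Moreover, the translates $F(x+ky,y)$ with $0\leq k\leq t$ all have coefficients of size $Q^{O(1)}$ and satisfy $|a_0a_n|\ll H^2$. By Proposition \ref{forms}, applied to these translates, only $O(ZQ^{\eps-\kappa})$ of our classes have $t>Q^\kappa$. By the same proposition, only $O(ZQ^{\eps-\kappa})$ have $b(K)\leq X^{1/2}Q^{-\kappa}$. We discard both sets, and call the remaining $\gg Z/\log Q$ forms {\it good}.

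\begin{lemma}\label{unobstructed}
If $F$ is good, then $m\ll Q^\kappa$, and $K$ has no local obstruction to being monogenic.
\end{lemma}

\begin{proof}
We have $X^{1/2}Q^{-\kappa}<b(K)\leq D^{1/2}\ll X^{1/2}/m$, which bounds $m$. If $v_p(D)\geq3$, then $b(K)\leq(D/p)^{1/2}$, so $p\ll Q^{2\kappa}$. Hence Lemma \ref{local}$(iii)$ applies for $p>Q^{3\eta}$. For $p_0<p\leq Q^{3\eta}$, the form $F$ has no triple root modulo $p$, so Lemma \ref{local}$(ii)$ applies. For $p\leq p_0$, Lemma \ref{local}$(i)$ applies.
\end{proof}

\begin{lemma}\label{rigid}
If $F$ is good, then $\Lambda_F^D$ has $\ll Q^{O(\kappa)}$ short vectors.
\end{lemma}

\begin{proof}
Let $\xi$ be short, and write $f(x)=F(x,1)$. For a binary form $A$ of degree $n-4$, put
\[
T(A)=\Tr\bigl(\xi A(z,1)/f'(z)\bigr).
\]
By Proposition \ref{family}$(iii)$ and the bound $t\leq Q^\kappa$, the roots have chordal distances $\gg Q^{-O(\kappa)}$, and $|f'(z_i)|\gg HQ^{-O(\kappa)}\max(1,|z_i|)^{n-2}$. Hence $T(A)\ll\|A\|\,Q^{O(\kappa)}/H$.

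We claim that $mT(A)\in\Z$ if $A$ is integral and vanishes at $\rho$ modulo $q$. The pairing $T$ and the condition $\xi\in\mathfrak a^{-2}$ of Lemma \ref{integral} are invariant under unimodular changes of coordinates, when $\xi$ is viewed as a tangent vector to $\PP^1$ at $z$. To check the claim at $p$, we may therefore work over $\breve\Z_p$ and assume that $f$ is monic and $\xi$ is integral. By Euler's formula, $\Tr(\,\cdot\,/f'(z))$ is integral on $\breve\Z_p[z]$. If $p\neq q$, then $m\xi\in\breve\Z_p[z]$. If $p=q$, then $q\nmid m$, so the quotient of the maximal order by $\breve\Z_q[z]$ has length one. It is thus killed by the maximal ideal of the singular point $(q,\rho)$, and $\xi A(z,1)\in\breve\Z_q[z]$. This proves the claim.

By \eqref{balanced}, there are $n-3$ independent such forms $A$ with $|mT(A)|\ll Q^{O(\kappa)-\tau}$. So $T=0$ for large $Q$. By Euler's formula and the nondegeneracy of the trace pairing, $\xi=C(z,1)$ for a rational binary quadratic form $C$. Interpolating at three roots shows that $C$ has coefficients $\ll Q^{O(\kappa)}$.

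Finally, $mC$ is integral. At $p\neq q$, this follows from $m\xi\in\breve\Z_p[z]$. At $q$, it follows from Gauss's lemma, since $(z-\tilde\rho)\xi\in\breve\Z_q[z]$ for a lift $\tilde\rho$ of $\rho$, and $3<n$. This leaves $\ll Q^{O(\kappa)}$ possibilities for $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{lower}$]
By Lemma \ref{rigid} and Theorem \ref{count} with $N=D$, each value of $D$ arises from $\ll Q^{O(\kappa)}$ good forms. With Lemma \ref{unobstructed}, we obtain $\gg ZQ^{-O(\kappa)}$ distinct discriminants of the required kind, all of size $O(X)$. Now
\[
\frac{\log Z}{\log X}=\frac{d\,(2-d\eta)}{4n-8-(2n-2)d\eta}>\frac d{2n-4}=\frac12+\frac3{2n-4}.
\]
Taking $\kappa$ small enough proves the theorem.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{far}}\label{sec:proof}

Suppose first that $n=4$ or $5$. By \cite[Thm.~1.3]{Bh}, there are $\gg X$ $S_n$-fields of a given signature with $|\Disc|\leq X$ that have prescribed completions at the primes $p\leq p_0$ and satisfy $p^2\nmid\Disc$ for all $p>p_0$. We prescribe the completions as in Lemma \ref{local}$(i)$. These fields have no local obstruction, and so they lie in $\mathcal F$. With Theorem \ref{lower}, this shows for all $n\geq4$ that $\mathcal F$ has $\gg X^{\frac12+\frac1{n-1}+g_n}$ members with $|\Disc|\leq X$, where
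\[
g_4=\frac16,\qquad g_n=\frac{n+1}{2(n-1)(n-2)}\quad(n\geq5).
\]
In all cases $g_n\geq\frac1{2(n-1)}$.

By Theorem \ref{upper} with $N=1$ and $Q=X^{1/4-\eps}$, the proportion of these members that fail Theorem \ref{far}$(i)$ is $O(X^{-\eps/(n-1)})$. By Theorem \ref{upper} with $Q=1$, summed over $N\leq X^{1/(2n)}$, the proportion that fail Theorem \ref{far}$(ii)$ is $O(X^{\frac1{2n}-g_n+\eps})$. Both tend to $0$ for small $\eps$. Finally, the case $N=Q=1$ shows that the proportion of binary fields is $O(X^{-g_n+\eps})$, which proves Theorem \ref{main}.\qed

\section{An auxiliary result on the equidistribution of lattices of singular forms}\label{aux}

We keep the notation $d,V,N_0,F_0,\psi$ of \S\ref{sec:lower}. For $0<\sigma<1$, let $\chi_\sigma$ be a smooth function with values in $[0,1]$ on the space of lattices in $V(\R)$, normalized to have covolume one, which vanishes when $\lambda_1\leq\sigma^3$ and equals $1$ when $\lambda_1\geq2\sigma^3$. We obtain it by convolving an indicator function with a fixed bump function on $G=\SL(V(\R))$, so its derivatives are bounded independently of $\sigma$. Let $dh$ be the invariant probability measure on $\SL_2(\R)/\Gamma(N_0)$, and put $c=N_0^{-d}\int\psi$.

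\begin{proposition}\label{equi}
There is $\eta_0=\eta_0(n)>0$ with the following property. Let $\mathcal L$ be either the set of all lattices $L(q,\rho)$ for a prime $q$, or the set of all lattices $L(q,\rho)\cap L'(p,\rho')$ for $q$ and a prime $p\nmid qN_0$. Let $\iota$ be their common index, and suppose that $\sigma=H\iota^{-1/d}$ satisfies $q^{-\eta_0}\leq\sigma\leq1/\log q$. Then, uniformly as $q\to\infty$,
\[
\frac1{\#\mathcal L}\int_{\SL_2(\R)/\Gamma(N_0)}\sum_{L\in\mathcal L}\chi_\sigma(hL)\sum_{\substack{F\in L\\F\equiv F_0}}\psi(hF/H)\,dh\ \sim\ c\,\sigma^d.
\]
\end{proposition}

\begin{proof}
Let $\Gamma\subset G$ be the principal congruence subgroup of level $N_0$. The member of $\mathcal L$ with $\rho=\rho'=(0:1)$ is $g_0V(\Z)$, where $g_0$ is $\mathrm{diag}(1,\dots,1,q,q^2)$ or $\mathrm{diag}(1,\dots,1,p,pq,pq^2)$. Put $x=\iota^{-1/d}g_0\Gamma\in G/\Gamma$ and
\[
\Psi(g\Gamma)=\sum_{w\,\equiv\,g_0^{-1}F_0\ (\mathrm{mod}\ N_0)}\psi(gw/\sigma).
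\]
The orbit $\SL_2(\R)x$ is closed and has finite volume, because a finite index subgroup of $\SL_2(\Z)$ fixes $x$. Since $\Gamma(N_0)$ acts transitively on $\mathcal L$, the expression in the proposition is the average of $\chi_\sigma\Psi$ over this orbit.

The image of $\SL_2(\R)$ acts absolutely irreducibly on $V(\R)$, so it has finite centralizer in $G$. We may therefore use two results of \cite{EMV}.
\begin{enumerate}
\item[(1)] (Theorem 1.3.) There is $\delta=\delta(n)>0$ such that, for each large $Y$, there is an intermediate subgroup $S$ with $Sx$ closed of volume at most $Y$ and with the following property. The averages of a smooth compactly supported function over $\SL_2(\R)x$ and over $Sx$ differ by at most $Y^{-\delta}$ times a fixed Sobolev norm of the function.
\item[(2)] (Proposition 17.1, applied to the finitely many connected intermediate subgroups.) The volume of a closed orbit $Sx$ is $\gg$ a fixed positive power of its discriminant, which is the height of the rational subspace $g_0^{-1}\mathrm{Lie}(S)g_0$ of $\mathfrak{sl}(V)$.
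\end{enumerate}

Suppose that $S\neq G$. By the classification of the subalgebras of $\mathfrak{sl}_d$ that contain a principal $\mathfrak{sl}_2$ \cite[Thm.~11.6]{Katz}, $\mathrm{Lie}(S)$ preserves the $\SL_2$-invariant bilinear form
\[
\sum_i(-1)^i\binom ni^{-1}a_ia'_{n-i}.
\]
By irreducibility it preserves no other, up to scaling. The pullback of this form by $g_0$ has projective height $\gg q^2$, as one sees by comparing the terms $i=0$ and $i=3$. By Cramer's rule, that height is $\ll$ a fixed power of the height of $g_0^{-1}\mathrm{Lie}(S)g_0$. So (2) shows that $Sx$ has volume greater than $q^{\delta'}$ for large $q$, with $\delta'=\delta'(n)>0$. Taking $Y=q^{\delta'}$ in (1) therefore forces $S=G$.

On the support of $\chi_\sigma$, the sum defining $\Psi$ has $O(\sigma^{-2d})$ nonzero terms, so $\chi_\sigma\Psi$ has Sobolev norm $\sigma^{-O(1)}$. Our average is thus
\[
\int_{G/\Gamma}\chi_\sigma\Psi+O\bigl(q^{-\delta\delta'}\sigma^{-O(1)}\bigr),
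\]
and the error is $o(\sigma^d)$ if $\eta_0$ is small. Siegel's mean value formula for a congruence class \cite[\S7]{MS} gives $\int\Psi=c\,\sigma^d$. The function $\Psi$ is $\ll$ the number of lattice points in a fixed ball, which is square-integrable \cite{Rogers}, and $1-\chi_\sigma$ is supported on a set of measure $O(\sigma^{3d})$. By the Cauchy--Schwarz inequality, $\int(1-\chi_\sigma)\Psi\ll\sigma^{3d/2}$. This proves the proposition.
\end{proof}

\end{document}
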